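# Bound States of Light Bullets in the Full Haus Model: Existence, Stability and the Diffusion Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical theory of widely separated bound states (BSs) of two light bullets in the full Haus model of a passively mode-locked laser, in one and two transverse dimensions. All assumptions concern a single bullet. We prove that infinitely many in-phase and antiphase BSs exist and obtain necessary and sufficient conditions for their stability, apart from borderline cases. The retardation of the interaction makes all of them unstable without field diffusion, and we find the diffusion threshold in closed form. The relative timing of the bullets, which the reduced transverse model omits, adds a stability condition. It also excludes widely separated BSs with phase difference π/2.

**Light bullets (LBs) are pulses confined in all three dimensions. Their bound states in mode-locked semiconductor lasers have been studied numerically, mainly with a reduced equation in which all bullets share one temporal profile. Here the carrier dynamics and the longitudinal coordinate are kept. A few integrals over one bullet then decide which distant pairs exist, which are stable, and how much diffusion they need.**

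## I. Introduction

Dissipative localized structures with oscillating tails can lock at discrete distances and form BSs [1,2]. For a laser with an instantaneous saturable absorber, Vladimirov, Khodova and Rosanov [3] derived asymptotic equations for two one-dimensional solitons. They found in-phase, antiphase and quadrature BSs, and showed that field diffusion stabilizes the first two types. A stabilizing effect of spectral filtering was later seen numerically in Kerr resonators [4]. Rigorous methods for multi-pulse states were developed in [5,6] and applied to the Ginzburg–Landau equation in one [7] and, recently, two dimensions [8]. These applications have a local nonlinearity and no Jordan block at the zero eigenvalue.

Stable LBs were found numerically in a mode-locked laser with slow gain and absorption [9,10]. Dohmen, Javaloyes and Gurevich [11] studied their BSs by path continuation of a reduced, one-dimensional Rosanov equation. They found stable states with phase differences $0$ and $\pi$ above a diffusion threshold, and unstable moving states with phase difference $\pi/2$. The full model was simulated in one transverse dimension, and its analysis was left open.

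In this paper we carry out that analysis for large separations, including fully three-dimensional LBs. The nonlinearity is nonlocal in time, the tails are anisotropic, and Galilean invariance creates Jordan blocks in the very limit where the threshold lies. We handle these features with two kinds of exponential weights, an idea taken from Pego and Weinstein [12]. As in [5], the neutral modes of the pair are used to fix part of a reduced eigenvalue problem.

## II. Model

We consider the Haus equations of [11], without carrier diffusion, in $m=1$ or $2$ transverse dimensions. Write $\mathbf r=(x,y)$ and $X=(\mathbf r,z)$, dropping $y$ if $m=1$. The field obeys

$$\partial_tE=\left[D\Delta_\perp+\delta\partial_z^2+f_0\right]E+F(E),\qquad F(E)=N(|E|^2)E, \tag{1}$$

and the carriers obey

$$\partial_zG=\Gamma G_0-G(\Gamma+|E|^2),\qquad \partial_zQ=Q_0-Q(1+s|E|^2).$$

Here $D=d+i$, where $d\ge0$ is the field diffusion, and $\delta=1/(2\gamma^2)$ describes the filter. Further,

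$$f_0+N=\sqrt\kappa\left[1+\tfrac{1-i\alpha}{2}G-\tfrac{1-i\beta}{2}Q\right]-1,\qquad N(0)=0 .$$

The laser is below threshold, so $l_0=-\operatorname{Re}f_0>0$. In the long-cavity limit $z\in\mathbb R$ and the carriers have recovered at $z=-\infty$. Thus

$$G(z)=\Gamma G_0\int_{-\infty}^z\exp\Big[-\Gamma(z-z')-\int_{z'}^z|E|^2\Big]dz', \tag{2}$$

and similarly for $Q$.

A solution $E=e^{-i\omega t}\mathcal E(\mathbf r-\mathbf vt,z-ct)$ with parameters $P=(\omega,c,\mathbf v)$ satisfies

$$\mathcal A_P\mathcal E+F(\mathcal E)=0,\qquad \mathcal A_P=D\Delta_\perp+\delta\partial_z^2+\mathbf v\cdot\nabla_\perp+c\,\partial_z+f_0+i\omega. \tag{3}$$

This operator is elliptic even for $d=0$.

Let $U\in H^2$ be a single LB, radially symmetric in $\mathbf r$, with parameters $P_0=(\omega_0,c_0,0)$. Put $\mathcal A=\mathcal A_{P_0}$, $\mathcal V=F'(U)$ and $\mathcal L=\mathcal A+\mathcal V$. Real-linear operators are complexified by letting them act on pairs $(u,\bar u)$ with independent components. The neutral modes are

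$$e_\varphi=iU,\qquad e_j=-\partial_jU\quad(j=x,y,z).$$

At $d=0$ there are also the Galilean modes $e_x'=ixU/2$ and $e_y'=iyU/2$.

**(A1)** At $d=0$ such an LB exists. The only spectrum of $\mathcal L$ in $\operatorname{Re}\lambda\geq0$ is $\lambda=0$, and its generalized eigenspace is spanned by these $2m+2$ modes.

By the implicit function theorem the LB persists for small $d$. Its two-dimensional spectral subspace that is odd in $x$ persists too, with a basis satisfying

$$\mathcal Le_x'=e_x-\Lambda e_x' ,$$

and likewise in $y$. Thus $\Lambda$ is the damping rate of the transverse velocity.

Set $e'_\varphi=e_\varphi$ and $e_z'=e_z$. Let $\Pi_j$ be the projections on the adjoint neutral modes, normalized by $\Pi_j\mathcal L=0$ and $\Pi_j(e_l')=\delta_{jl}$. Then $\Pi_x(e_x)=\Lambda$. The identity $\mathcal L(ixU/2)=e_x-id\,e_x$ gives

$$\Lambda=d\,\Pi_x(ie_x)=\Lambda_1d+O(d^2).$$

**(A2)** $\Lambda_1>0$, so that diffusion does not destabilize the single LB, and $c_0<2\sqrt{\delta l_0/3}$. The latter holds for every LB that drifts toward its leading edge.

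Define

$$b=\frac{c_0}{2\delta},\qquad \mu=\delta b^2-f_0-i\omega_0,\qquad k=\sqrt{\mu/D}=k_1-ik_2 .$$

Since $\operatorname{Re}\mu>0$, both $k_1$ and $k_2$ are positive for small $d$. The wave $e^{kx-bz}$ is annihilated by $\mathcal A$, and it is the local form of the tail of a distant LB. The tail amplitude $a$ and the response coefficients $C_j$ are defined by

$$a=\int e^{kx+bz}F(U)\,dX,\qquad \operatorname{Re}(C_jh)=\Pi_j\big[\mathcal V(he^{kx-bz})\big]\quad(h\in\mathbb C). \tag{4}$$

Their convergence is shown below. We also put

$$\nu_j=C_j/C_x,\qquad J=b\operatorname{Im}(\bar\nu_\varphi\nu_z).$$

**(A3)** $a$, $C_x$ and $J$ are nonzero at $d=0$.

We take (A1)–(A3) as hypotheses. Throughout, $0\le d\le d_0$, where $d_0>0$ is small but independent of the separation.

## III. Results

### *Bound states and their stability*

With $B=|\mathbf r|^2/D+z^2/\delta$ and $\Phi=\sqrt\mu\sqrt B$, the Green's function of $-\mathcal A$ is

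$$\mathcal G=\frac{e^{-bz}K_0(\Phi)}{2\pi\sqrt{D\delta}}\quad(m=1),\qquad \mathcal G=\frac{e^{-bz-\Phi}}{4\pi D\sqrt{\delta B}}\quad(m=2). \tag{5}$$

On the $x$ axis, $\mathcal G_R:=\mathcal G(R,0,0)\simeq\mathcal G_\infty R^{-m/2}e^{-kR}$. Let

$$R_n=\frac{(n+\frac12)\pi-\arg(aC_x\mathcal G_\infty)}{k_2},\qquad \varepsilon=R^{-m/2}e^{-k_1R}.$$

A second LB at distance $R$, with phase difference $\varphi$ and timing offset $\zeta$, is $\mathcal TU$, where

$$\mathcal Tu=e^{i\varphi}u(R-x,y,z-\zeta).$$

All symbols $O$ and $o$ refer to $R\to\infty$.

**Theorem 1.** Assume (A1)–(A3).

(a) For every large $n$, every $d\in[0,d_0]$ and both $\varphi=0,\pi$, Eq. (3) has a solution with $\mathbf v=0$, $\zeta=0$ and $R=R_n+o(1)$ such that $\mathcal T\mathcal E=\mathcal E$ and $\|\mathcal E-U-\mathcal TU\|_\infty=o(1)$.

(b) Fix $d\in(0,d_0]$. Take any sequence of $H^2$ solutions of (3), moving or not, with $R\to\infty$, bounded $\zeta$, $P\to P_0$ and $\|\mathcal E-U-\mathcal TU\|_\infty\to0$. Then

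$$\zeta\to0,\qquad \sin\varphi\to0,\qquad \min_n|R-R_n|\to0 .$$

In particular, there are no such BSs with $\varphi$ near $\pm\pi/2$.

For a state from part (a), put $h=e^{i\varphi}a\mathcal G_R$. Then $C_xh=i\mathcal H+o(\varepsilon)$ with the real number

$$\mathcal H=(-1)^ne^{i\varphi}\,|aC_x\mathcal G_R| .$$

Define also

$$\vartheta=\frac{\Lambda}{\Lambda+R|\mathcal H|/2},\qquad T(\vartheta)=\vartheta\operatorname{Re}\nu_\varphi+b\operatorname{Im}\nu_z .$$

**Theorem 2.** Fix $0<\iota<1/2$. The following holds for the states of Theorem 1(a), for all large $n$, uniformly in $d\in[0,d_0]$.

(a) If

$$\mathcal H<0,\qquad \vartheta>\tfrac12+\iota,\qquad J>0,\qquad T(\vartheta)>\iota,$$

the BS is nonlinearly stable. Solutions starting near it in $H^2$ converge exponentially to a translated, rotated and phase-shifted copy.

(b) If $\mathcal H>0$, or $\vartheta<\frac12-\iota$, or $J<0$, or $T(\vartheta)<-\iota$, the BS has an eigenvalue with positive real part. In particular, all these BSs are unstable at $d=0$.

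(c) If $\mathcal H<0$ and $d=O(R\varepsilon)$, there is a pair of eigenvalues with

$$\operatorname{Re}\lambda=\frac{R|\mathcal H|}{4}-\frac\Lambda2+o(R\varepsilon),\qquad \operatorname{Im}\lambda\simeq\pm\Omega,\qquad \Omega^2=2k_2|\mathcal H| .$$

The oscillation of the distance therefore changes from growing to damped at

$$d_{th}\simeq\frac{|aC_x\mathcal G_\infty|}{2\Lambda_1}\,R_n^{1-m/2}e^{-k_1R_n},\qquad\text{that is, when}\qquad \Lambda\simeq\frac{R\,\Omega^2}{4k_2}. \tag{6}$$

The second form contains no overlap integral. The ratio $R/(2k_2)$ is the travel time of a wave of wavenumber $k_2$ between the LBs. A restoring force that arrives late acts as negative friction, which diffusion has to compensate.

The conditions on $J$ and $T$ concern a shear mode, in which the relative phase and relative timing change together. For fixed $d>0$ we have $\vartheta\to1$. Hence $J>0$ and $T(1)>0$ give infinitely many stable BSs, alternately in phase and in antiphase. If $J<0$, no value of $d\in[0,d_0]$ stabilizes the distant pairs.

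### *Weighted estimates*

We have $2(\operatorname{Re}\Phi)^2=|\mu||B|+\operatorname{Re}(\mu B)$. This is at least $2k_1^2|\mathbf r|^2$, because $|B|\ge|\mathbf r|^2/|D|$ and $\operatorname{Re}\mu>0$. By the Cauchy–Schwarz inequality it is also at least $2\operatorname{Re}\mu\operatorname{Re}B$. With $b_1^2=b^2+l_0/\delta$, it follows that

$$|\mathcal G|\le C|X|^{-m/2}e^{-bz-\operatorname{Re}\Phi},\qquad \operatorname{Re}\Phi\ge\max(k_1|\mathbf r|,\,b_1|z|). \tag{7}$$

Let $b_+=\max(b,0)$. The bound on $c_0$ in (A2) is equivalent to $|b+b_+|<b_1$. For small $\eta>0$ define

$$\rho=e^{-\eta|X|},\qquad W_0=(e^{bz}+e^{-b_+z})e^{4\eta|X|},\qquad W_\pm=e^{bz\pm(k_1-\eta/4)|\mathbf r|}.$$

Write $\|u\|_W=\sup W|u|$, abbreviated to $\|u\|_0$ and $\|u\|_\pm$. Let $\mathcal X_0\subset\mathcal X_-$ be the spaces of continuous functions with $W_0u\to0$ and $W_-u\to0$ at infinity.

By (7), convolution with $\mathcal G$ or $\nabla\mathcal G$ is bounded in all three norms. This remains true for the Green's function of $\lambda-\mathcal A_P$ when $\lambda$ and $P-P_0$ are small, with smooth dependence on both. That function is obtained from (5) by updating $b$ and $\mu$, adding $\lambda+|\mathbf v|^2/4D$ to $\mu$, and multiplying by $e^{-\mathbf v\cdot\mathbf r/2D}$. All bounds are uniform in $d$ by continuity.

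**Lemma 1.** Let $\|\rho E\|_0\le C$. Let $W=W_0$, or $W=e^{bz+\psi(\mathbf r)}$ with any real $\psi$. Then

$$\|\rho^{-1}F''(E)[u,u']\|_W\le C\|\rho u\|_W\|\rho u'\|_0 .$$

*Proof.* Let $\mathcal KI=\int_{-\infty}^ze^{-\Gamma_0(z-z')}|I(z')|\,dz'$ with $\Gamma_0=\frac12\min(\Gamma,1)>4\eta$. Differentiating (2) and its analogue for $Q$ gives

$$|N(I)|\le C\mathcal KI,\qquad |N'[I_1]|\le C\mathcal KI_1,\qquad |N''[I_1,I_2]|\le C\|I_2\|_\infty\mathcal KI_1 .$$

Normalize both norms on the right of the claim to one. Put $\Theta=1/(\rho W_0)\le\rho^3e^{-b_+|z|}$. Then

$$|F''(E)[u,u']|\le C\big(|u|\,\mathcal K\Theta^2+\Theta\,\mathcal K(\Theta|u|)\big).$$

Since $\mathcal K\rho^2\le C\rho^2$, the first term is at most $C\rho/W$. For $W=W_0$ we have $|u|\le\Theta$, and the second term obeys the same bound.

For the other weights we use causality. If $z'\le z$, then $W(z)/W(z')\le e^{b_+(z-z')}$, and the two factors $\Theta$ absorb this growth. Thus $\rho^{-1}W\Theta\,\mathcal K(\Theta|u|)\le\rho^2\mathcal K\rho^2\le C$. ∎

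Since $F(0)=F'(0)=0$, Taylor's formula turns Lemma 1 into bounds on $F$, on $F'$ and on their differences.

We shall use the following *absorption argument*. Suppose a bounded function obeys $\|u\|_W\le C\|\phi u\|_W+C$, with finite left side and with $\phi$ small outside a fixed ball. Splitting the supremum at that ball bounds $\|u\|_W$. To ensure finiteness, replace $W_0$ by $\min(W_0,M)$, or replace $|\mathbf r|$ by $\min(|\mathbf r|,M)$ in $W_+$. The convolution bounds are uniform in $M$, so we may let $M\to\infty$.

Apply this to $U=\mathcal G*(NU)$ with $\phi=N$. After decreasing $\eta$ slightly, it gives $U,\nabla U,|\mathbf r|U\in\mathcal X_0$. Eigenfunctions and generalized eigenfunctions with small $\lambda$ also lie in $\mathcal X_0$, since the nonlocal part of $\mathcal Vu$ is bounded by $C|U|\,\|u\|_\infty$. A second application, using Lemma 1 and $\phi=\rho$, gives $\|\rho^{-1}F(U)\|_+<\infty$. Hence $a$ is finite.

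Choose smooth, compactly supported functions $q_j$ with $\Pi_j(q_l)=\delta_{jl}$. Choose functionals $\ell_j$, given by smooth compactly supported test functions, with $\ell_j(e_l)=\delta_{jl}$ and $\ell_j(e'_x)=\ell_j(e'_y)=0$. Both families are taken to transform like the $e_j$ under rotations and reflections of $\mathbf r$.

**Lemma 2.** Let $W=W_0$ or $W_-$, and let $|\lambda|\le\lambda_0$ with $\lambda_0$ small. Suppose $WS$ is bounded and vanishes at infinity. Then

$$(\mathcal L-\lambda)w+S=\sum_jg_jq_j,\qquad \ell(w)=\xi$$

has a unique solution in the corresponding space, and $\|w\|_W+|g|\le C(\|S\|_W+|\xi|)$. Moreover,

$$g=\Pi^\lambda S-Y(\lambda)\mathcal D_0(\lambda)\xi, \tag{8}$$

where $\Pi^\lambda$ and $Y$ are analytic, $\Pi^0=\Pi$, $Y(0)=1$, and in the order $(x,y,\varphi,z)$

$$\mathcal D_0=\operatorname{diag}\big(\lambda(\lambda+\Lambda),\,\lambda(\lambda+\Lambda),\,\lambda,\,\lambda\big).$$

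*Proof.* Take $\lambda=0$ and convolve with $\mathcal G$. By Lemma 1 the resulting operator on $(w,g)$ is the identity plus a compact operator.

It is injective on $\mathcal X_0$. Indeed, a homogeneous solution lies in $H^2$, applying $\Pi$ gives $g=0$, and then $\ell(w)=0$ gives $w=0$. So it is bijective there. On $\mathcal X_-$ it then has dense range and index zero, so it is bijective as well. Small $\lambda$ is an analytic perturbation.

Finally,

$$(\mathcal L-\lambda)(e_x+\lambda e_x')=-\lambda(\lambda+\Lambda)e_x',\qquad (\mathcal L-\lambda)e_l=-\lambda e_l\quad(l=\varphi,z),$$

and the first identity also holds for $y$. These give (8) with $Y_{jl}=\Pi_j^\lambda(e_l')$. ∎

In particular, $\Pi$ is bounded in $\|\cdot\|_-$. Since $\|\rho e^{kx-bz}\|_-<\infty$, the coefficients $C_j$ in (4) are well defined.

### *The tail of a bullet*

Let $\chi$ be the indicator function of $x<R/2$, and let $\zeta$ be bounded. For two fields $u_1,u_2$ put

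$$\hat u=\chi\mathcal Tu_2-(1-\chi)u_1,\qquad\text{so that}\qquad \chi(u_1+\mathcal Tu_2)=u_1+\hat u .$$

Comparing the weights separately for $|X|\le R/2$ and $|X|>R/2$ gives

$$\|\rho\hat u\|_0\le Ce^{-\eta R/2}(\|u_1\|_0+\|u_2\|_0). \tag{9}$$

**Lemma 3.** Let $u_j=(\lambda-\mathcal A_{P_j})^{-1}S_j$ with $|\lambda|\le1/R$, $P_j-P_0=o(1/R)$ and $\|\rho^{-1}S_j\|_+\le C$. Suppose $S_2-S\to0$ locally uniformly, where $S$ obeys the same bound. Then

$$\|\rho(\hat u-h'e^{kx-bz})\|_-=o(\varepsilon),$$

where

$$h'=e^{i\varphi+b\zeta-\lambda\tau}\,\mathcal G_R\int e^{kx+bz}S\,dX,\qquad \tau=\frac{R}{2Dk}.$$

*Proof.* The changes in $\lambda$ and $P$ alter the exponent in (7) by at most $C|X|/R\le C'\operatorname{Re}\Phi/R$. The kernel is therefore bounded by $C|X|^{-m/2}e^{-bz-k_1(1-C'/R)|\mathbf r|}$. Since $|S_j|\le Ce^{-bz-k_1|\mathbf r|-\eta|X|/2}$, convolution gives

$$|u_j|\le C(1+|\mathbf r|)^{-m/2}e^{-bz-k_1(1-C'/R)|\mathbf r|}.$$

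It follows that

$$\|\rho(1-\chi)u_1\|_-=o(\varepsilon),\qquad |\mathcal Tu_2|\le C\varepsilon(1+|\mathbf r|)e^{-bz+k_1|\mathbf r|}.$$

After multiplication by $\rho W_-/\varepsilon$, the last bound tends to zero at infinity, uniformly in $R$. It remains to treat bounded $X$.

By the same estimate, sources at $|X'|>M$ contribute at most $C\varepsilon e^{-\eta M/4}$. For bounded arguments, (5) shows that the kernel at $(R+x,y,z)$ equals

$$\mathcal G_R\,e^{-\lambda\tau-kx-bz}\,(1+o(1)),$$

because $\partial_\mu k=1/(2Dk)$. Insert this in the convolution and let $M\to\infty$. ∎

### *Construction and classification of the bound states*

Split a solution of (3) as $\mathcal E=U_1+\mathcal TU_2$, where $U_1=-\mathcal A_P^{-1}\chi F(\mathcal E)$. Since $F$ acts at fixed $\mathbf r$, we have $\chi F(\mathcal E)=F(\chi\mathcal E)$. We therefore study

$$\mathcal A_PU_1+F(U_1+\hat U)=g\,q_x,\qquad \ell(U_1+\hat U-U)=0, \tag{10}$$

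together with the equation for $U_2$ obtained by exchanging the indices and reversing $\varphi$, $\zeta$ and $v_x$. The real number $g$ is an auxiliary force, which vanishes for a true solution.

**Lemma 4.** Consider solutions of (10) for which $\|U_j-U\|_0$, $P-P_0$ and $g$ tend to zero. Suppose either that $\mathbf v=0$, or that $g=0$ and $d>0$ is fixed. Then

$$|P-P_0|+\|\rho(\chi\mathcal E-U)\|_-=O(\varepsilon).$$

With $h_1=e^{i\varphi+b\zeta}a\mathcal G_R$ we have, up to $o(\varepsilon)$,

$$\omega-\omega_0=-\operatorname{Re}(C_\varphi h_1),\qquad c-c_0=\operatorname{Re}(C_zh_1),\qquad g+\Lambda v_x=\operatorname{Re}(C_xh_1). \tag{11}$$

*Proof.* The difference $w=U_1-U$ obeys $\ell(w)=-\ell(\hat U)$ and

$$\mathcal Lw+(\omega-\omega_0)e_\varphi-(c-c_0)e_z-v_xe_x-v_ye_y+\mathcal V\hat U+\mathcal R=g\,q_x, \tag{12}$$

where

$$\mathcal R=(\mathcal A_P-\mathcal A)w+F(U+w+\hat U)-F(U)-\mathcal V(w+\hat U).$$

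The integral form of (10) gives $\|\nabla w\|_0\to0$. By Lemma 1 and (9), for $W=W_0$ and $W=W_-$,

$$\|\mathcal R\|_W=o(1)\big(|P-P_0|+\|w\|_W+\|\rho\hat U\|_W\big).$$

Applying first $\Pi$ and then Lemma 2 to (12) yields

$$\|w\|_W+|P-P_0|+|g|\le C\|\rho\hat U\|_W . \tag{13}$$

With $W=W_0$, this and (9) give $P-P_0=O(e^{-\eta R/2})$.

Next, Lemma 1 gives $\|U_1\|_+\le C\|\rho\chi\mathcal E\|_++C$, while $\|\chi\mathcal E\|_+\le C(\|U_1\|_++\|U_2\|_+)$. The same holds for the second LB. Absorption bounds both $\|U_j\|_+$, and Lemma 1 then bounds the sources as required in Lemma 3.

That lemma, with $S=F(U)$, gives $\|\rho(\hat U-h_1e^{kx-bz})\|_-=o(\varepsilon)$. Now (13) with $W=W_-$ proves the $O(\varepsilon)$ bounds and shows $\|\mathcal R\|_-=o(\varepsilon)$. Applying $\Pi$ to (12) gives (11). ∎

*Proof of Theorem 1(a).* Take $U_2=U_1$ even in $y$, with $\zeta=0$, $\mathbf v=0$ and $\varphi\in\{0,\pi\}$. Solve the integral form of (10) for $(U_1,\omega,c,g)$.

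At $(U,\omega_0,c_0,0)$ the residual is $O(e^{-\eta R/2})$, by (9) and Lemma 1. Up to an error of the same size, the derivative is $\mathcal L$ bordered by $e_\varphi$, $e_z$ and $q_x$, which is invertible by Lemma 2. The contraction principle gives a unique small solution, continuous in $R$.

By Lemma 4,

$$g(R)=e^{i\varphi}\operatorname{Re}(aC_x\mathcal G_R)+o(\varepsilon).$$

So $g$ vanishes at some $R=R_n+o(1)$. There $U_1+\mathcal TU_1$ solves (3). ∎

*Proof of Theorem 1(b).* Changing the positions and phases by $o(1)$, and rotating the axis, we can arrange the conditions on $\ell$ at both LBs. This is the finite-dimensional implicit function theorem with $\ell_j(e_l)=\delta_{jl}$.

The function $N(|\mathcal E|^2)$ is uniformly small away from the two centers. Absorption with the weight $\min(W_0,|\mathcal TW_0|)$ therefore bounds $\|\chi\mathcal E\|_0$. Hence $\|\rho(\chi\mathcal E-U)\|_0\to0$, and Lemma 1 gives $\|U_1-U\|_0\to0$. The same holds for $U_2$.

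Lemma 4 now applies to both LBs with $g=0$. For the second one, $h_1$ is replaced by $h_2=e^{-i\varphi-b\zeta}a\mathcal G_R$. The two LBs have the same $\omega$ and $c$, so

$$\operatorname{Re}[C_\varphi(h_1-h_2)]=o(\varepsilon),\qquad \operatorname{Re}[C_z(h_1-h_2)]=o(\varepsilon). \tag{14}$$

Since $J\ne0$, we have $b\neq0$, and $C_\varphi,C_z$ are linearly independent over $\mathbb R$. Thus $\sinh(b\zeta+i\varphi)\to0$, which means $\zeta\to0$ and $\sin\varphi\to0$.

Adding the two equations for $v_x$ gives $\operatorname{Re}[C_x(h_1+h_2)]=o(\varepsilon)$. This forces $\min_n|R-R_n|\to0$. ∎

### *Reduction of the eigenvalue problem*

Let $\mathcal E$ be a state from Theorem 1(a), and let $\rho_2=\rho+|\mathcal T\rho|$. The bounds on $N$ give $F'(\mathcal E)=\rho_2\mathcal B\rho_2$, with $\mathcal B$ uniformly bounded on $L^2$. So $F'(\mathcal E)$ is relatively compact, and the essential spectrum lies in $\operatorname{Re}\lambda\le-l_0$. We first locate the eigenvalues with $\operatorname{Re}\lambda\geq0$.

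**Large $\lambda$.** An eigenvalue requires $\|\rho_2(\lambda-\mathcal A_P)^{-1}\rho_2\|\geq1/C$. Bound $\rho_2$ by its value at $z=0$ and Fourier transform in $z$, with variable $\omega'$. The transverse Green's function is

$$\frac{e^{-k'|x|}}{2Dk'}\quad\text{or}\quad\frac{K_0(k'|\mathbf r|)}{2\pi D},\qquad Dk'^2=\lambda-f_0-i\omega+\delta\omega'^2-ic\omega' .$$

For large $|k'|$, the weighted kernel has Hilbert–Schmidt norm $O(|k'|^{-1/2})$, uniformly in $R$ and $d$. Also $\inf_{\omega'}|k'|\to\infty$ as $|\lambda|\to\infty$ in the right half-plane. So these eigenvalues are uniformly bounded.

Applied to one LB, the same bound and perturbation theory show that zero remains the only spectrum of $\mathcal L$ in $\operatorname{Re}\lambda\geq0$ for $d\le d_0$.

**Bounded $\lambda$.** An eigenfunction obeys $\|u\|_{H^2}\le C\|\rho_2u\|_{L^2}$. Along a sequence $R\to\infty$, normalized eigenfunctions therefore have a nonzero weak limit near one of the LBs. This limit is an eigenfunction of $\mathcal L$, so $\lambda\to0$.

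**Small $\lambda$.** The linearization commutes with $\mathcal T$. For $\mathcal Tu=\sigma u$ with $\sigma=\pm1$, write $u=u_1+\mathcal Tu_2$ with $u_2=\sigma u_1$, and consider

$$(\mathcal A_P-\lambda)u_1+F'(\chi\mathcal E)(u_1+\hat u)=\sum_jg_jq_j,\qquad \ell(u_1)=\xi .$$

In $\mathcal X_0$, its integral form is an $O(e^{-\eta R/2})$ perturbation of the problem in Lemma 2. It has a unique solution, and we define the analytic matrix $\mathcal D^\sigma(\lambda)$ by $g=-Y\mathcal D^\sigma\xi$.

Eigenfunctions and their Jordan chains have the required decay, by absorption. So the eigenvalues are the zeros of $\det\mathcal D^\sigma$, with multiplicity, as usual for such bordered problems [13]. The matrix is real for real $\lambda$. By (8),

$$\mathcal D^\sigma\xi=\mathcal D_0\xi-Y^{-1}\Pi^\lambda\Big\{(\mathcal A_P-\mathcal A)u_1+[F'(\chi\mathcal E)-\mathcal V]u_1+F'(\chi\mathcal E)\hat u\Big\}. \tag{15}$$

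In particular, $\mathcal D^\sigma=\mathcal D_0+O(e^{-\eta R/2})$. For $\operatorname{Re}\lambda\geq0$ we have $\|\mathcal D_0^{-1}\|\le C|\lambda|^{-2}$, which excludes zeros with $|\lambda|\geq1/(2R)$.

Now let $|\lambda|\le1/R$ and $|\xi|\le1$. Then $u_1=\sum\xi_le_l+o(1)$ in $\mathcal X_0$, and likewise for its gradient. By Lemmas 1 and 4, the first two terms in braces contribute $\Sigma\xi+o(\varepsilon)$. Here $\Sigma=O(\varepsilon)$ is a matrix independent of $\lambda$ and $\sigma$.

For the third term, absorption bounds $\|u_1\|_+$ as before. Lemma 3 then applies with $S=\sigma\mathcal V\sum\xi_le_l$. Since $\mathcal Ve_\varphi=iF(U)$ and $\mathcal Ve_j=-\partial_jF(U)$, integration by parts gives

$$\int e^{kx+bz}\mathcal Ve_l\,dX=p_la,\qquad (p_x,p_y,p_\varphi,p_z)=(k,0,i,b).$$

The second component of the complexified field has the conjugate coefficients. Thus, uniformly on the disc,

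$$\mathcal D^\sigma=\mathcal D_0-\Sigma-\sigma Z(\lambda)+o(\varepsilon),\qquad Z_{jl}=\tfrac12\Big[C_jp_lh\,e^{-\lambda\tau}+\overline{C_jp_lh}\;e^{-\lambda\bar\tau}\Big]. \tag{16}$$

The neutral modes of the pair determine $\Sigma$. The modes $i\mathcal E$, $-\partial_y\mathcal E$ and $-\partial_z\mathcal E$ have $\sigma=+1$, while $-\partial_x\mathcal E$ has $\sigma=-1$. Their coordinates $\xi$ are the unit vectors up to $O(\varepsilon)$, by Lemmas 3 and 4.

Use these coordinate vectors as a new basis. This changes (16) only by $O(\varepsilon/R)$. The corresponding columns of $\mathcal D^\sigma(0)$ now vanish exactly. Hence, up to $o(\varepsilon)$,

$$\Sigma_{jx}=Z_{jx}(0),\qquad \Sigma_{jl}=-Z_{jl}(0)\quad(l=y,\varphi,z). \tag{17}$$

All errors are analytic on $|\lambda|\le1/R$. By Cauchy's estimate, differentiating on $|\lambda|\le1/(2R)$ costs at most a factor $CR$. The same is true of dividing by $\lambda$ a function that vanishes at zero.

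### *Distance, phase and shear modes*

*Proof of Theorem 2.* The modes even in $y$ give a $3\times3$ matrix for each $\sigma$, with indices $(x,\varphi,z)$. The modes odd in $y$ give a scalar.

**Distance mode ($\sigma=+1$).** Divide the $\varphi$ and $z$ columns by $\lambda$. They become unit columns up to $O(R\varepsilon)$. Eliminating them changes the $xx$ entry by $O(R\varepsilon^2)$ and leaves

$$\lambda(\lambda+\Lambda)=\Psi(\lambda),\qquad \Psi=Z_{xx}(\lambda)+Z_{xx}(0)+o(\varepsilon).$$

The function $\Psi$ is analytic and real on the real axis. Using $C_xh=i\mathcal H+o(\varepsilon)$ and $k\tau=R/(2D)$, we find

$$\Psi(0)=2k_2\mathcal H+o(\varepsilon),\qquad \Psi'(0)=-\frac{R\mathcal H}{2|D|^2}+o(R\varepsilon),\qquad \Psi''=O(R^2\varepsilon).$$

A root with $\operatorname{Re}\lambda\geq0$ obeys $|\lambda|^2\le|\Psi|$, so it is $O(\sqrt\varepsilon)$. If $\mathcal H>0$, the intermediate value theorem gives a positive root. If $\mathcal H<0$, there is no real root $\lambda\geq0$.

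For a nonreal root of size $O(\sqrt\varepsilon)$, divide the imaginary part of the equation by $\operatorname{Im}\lambda$. This gives

$$2\operatorname{Re}\lambda=-\Lambda-\frac{R\mathcal H}{2|D|^2}+o(R\varepsilon). \tag{18}$$

If $\mathcal H<0$ and $d=O(R\varepsilon)$, Rouché's theorem gives two roots $\pm i\Omega(1+o(1))$. Together with (18), this proves (c) and the instability for $\vartheta<\frac12-\iota$. For $\mathcal H<0$ and $\vartheta>\frac12+\iota$, Eq. (18) excludes roots with $\operatorname{Re}\lambda\geq0$.

From now on we may assume $\mathcal H<0$ and $\vartheta\geq\frac12-\iota$.

**Phase and shear modes ($\sigma=-1$).** Divide the $x$ column by $\lambda$. The matrix becomes $\lambda+\operatorname{diag}(\Lambda,0,0)+O(R\varepsilon)$. Any root with $\operatorname{Re}\lambda\geq0$ is therefore $O(R\varepsilon)$, and $R\lambda\to0$. For such $\lambda$, Eqs. (16) and (17) give the matrix $\lambda+\mathsf M$, where

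$$\mathsf M=\begin{pmatrix}\Lambda-\frac R2\mathcal H&-2\mathcal H&0\\[2pt] -\frac R2\mathcal H\operatorname{Re}\nu_\varphi&-2\mathcal H\operatorname{Re}\nu_\varphi&-2b\mathcal H\operatorname{Im}\nu_\varphi\\[2pt] -\frac R2\mathcal H\operatorname{Re}\nu_z&-2\mathcal H\operatorname{Re}\nu_z&-2b\mathcal H\operatorname{Im}\nu_z\end{pmatrix}.$$

The errors are $o(\Lambda+R\varepsilon)$ in the first column and $o(\varepsilon)$ elsewhere. The former include the cost $O(dR\varepsilon)$ of replacing $D$ by $i$.

For $\operatorname{Re}\lambda\geq0$, the upper left entry of $\lambda+\mathsf M$ has modulus at least $(1-o(1))(\Lambda+R|\mathcal H|/2)$. Eliminating it leaves $\lambda+O(\varepsilon)$, so such roots are in fact $O(\varepsilon)$.

On any disc $|\lambda|\le C\varepsilon$, the elimination subtracts $(1-\vartheta)\operatorname{Re}\nu_j+o(1)$ times the first row from row $j$. By Rouché's theorem, the roots in a large such disc are, up to $o(\varepsilon)$, the eigenvalues of

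$$2\mathcal H\begin{pmatrix}\vartheta\operatorname{Re}\nu_\varphi&b\operatorname{Im}\nu_\varphi\\ \vartheta\operatorname{Re}\nu_z&b\operatorname{Im}\nu_z\end{pmatrix}. \tag{19}$$

Its trace is $2\mathcal HT(\vartheta)$ and its determinant is $4\mathcal H^2\vartheta J$. Both roots are stable if $J>0$ and $T>\iota$. At least one is unstable if $J<0$ or $T<-\iota$. This completes (b).

**Lateral modes ($m=2$).** Since $p_y=0$, we have $\mathcal D^\sigma_{yy}=\lambda(\lambda+\Lambda)+o(\varepsilon)$. This vanishes at $\lambda=0$ for both parities: by translation invariance for $\sigma=+1$ and by rotation invariance for $\sigma=-1$. The quotient by $\lambda$ is $\lambda+\Lambda+o(R\varepsilon)$. It has no zero with $\operatorname{Re}\lambda\geq0$ when $\vartheta>\frac12$.

**Nonlinear stability.** Under the conditions of (a), zero is thus the only spectrum in $\operatorname{Re}\lambda\geq0$. Its algebraic multiplicity is $3$ for $m=1$ and $5$ for $m=2$, which is the dimension of the symmetry orbit of $\mathcal E$.

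Here $d>0$, so (1) is semilinear parabolic, and $F$ is smooth on $L^2\cap L^\infty$. We use the generalized principle of linearized stability [14]. It states that an equilibrium on a smooth manifold of equilibria is stable, with exponential convergence to that manifold, provided that zero is semisimple, its eigenspace is the tangent space, and the remaining spectrum has negative real part. These conditions have just been checked, which proves (a). ∎

### *Comparison with the Rosanov equation*

The proofs of Theorems 1(a) and 2 also apply to the reduced equation of [11], under the corresponding single-soliton hypotheses. One deletes $z$, sets $b=0$, and uses the transverse Green's function, so that $R^{-m/2}$ becomes $R^{-(m-1)/2}$. The matrix (19) is replaced by the number $2\mathcal H\vartheta\operatorname{Re}\nu_\varphi$. The stability conditions are then

$$\mathcal H<0,\qquad \vartheta>\tfrac12,\qquad \operatorname{Re}\nu_\varphi>0 .$$

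For distant pairs of either phase, this proves that the diffusion threshold is positive, as was observed numerically in [11]. The one-dimensional asymptotic theory with this kind of threshold goes back to [3]. The closest antiphase pair, which is stable at $d=0$ in the model of [3], lies outside the large-distance regime.

The full model differs from the reduced one in two ways. First, the reduced equation contains only the first condition in (14). One can choose $\varphi=\pm\pi/2$ to balance the forces and then adjust $R$ to equalize the frequencies. In the Haus model the longitudinal drifts must agree as well, which is impossible when $J\ne0$.

Second, the reduced equation contains neither $J$ nor the term $b\operatorname{Im}\nu_z$ in $T$. If $J>0$ and $T$ changes sign for some $\vartheta\in(\frac12,1)$, Eq. (19) gives a second oscillatory stability boundary in $d$, distinct from (6).

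## IV. Conclusion

We have reduced the existence and stability of distant side-by-side pairs of LBs in the full Haus model to the constants $k$, $b$, $\Lambda$, $a$, $C_x$, $C_\varphi$ and $C_z$ of one LB. In-phase and antiphase BSs form an infinite sequence, while distant quadrature states are absent. All members of the sequence with large separation need a positive diffusion to be stable. The distance threshold is given by (6), and it decreases asymptotically by the factor $e^{-\pi k_1/k_2}$ from one separation to the next. Above it, stability is decided by the shear conditions $J>0$ and $T>0$.

The results are conditional on (A1)–(A3). Stable single LBs are known from simulations [9,10], but we have neither proved their existence nor evaluated these constants for particular laser parameters. The theorems also do not cover closely spaced pairs or timing offsets that grow with the separation. Finding the signs of $J$ and $T$ for a given device requires only one LB and its adjoint neutral modes.
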